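\documentclass[12pt]{article}
\usepackage{amsmath}

\title{Exact range of validity of the synergetic theory\\ of the jamming transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lorenz scheme of the jamming transition is treated without the adiabatic
approximation. Let $\epsilon$ and $\delta$ be the relaxation times of the
velocity deviation and of the acceleration/braking time, in units of that of
the headway. For the continuous transition, we prove that every trajectory
tends to a steady state at every value of the control parameter if and only if
$1/\epsilon+2/\delta\ge3$. In standard notation, the Lorenz system is globally
stable at all Rayleigh numbers if and only if $3\sigma\le2b+1$, which replaces
the known sufficient condition $2\sigma\le b$. For the first-order transition
with moderate dispersion, convergence and the adiabatic hysteresis loop persist
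for all $\epsilon$ if $\delta\le1/2$, and this bound is the best possible for
convergence.

\medskip
\noindent PACS number(s): 05.45.-a, 05.70.Fh, 89.40.+k
\end{abstract}

\section{Introduction}

The formation of traffic jams is often described as a bifurcation or a phase
transition \cite{OWS}. Olemskoi and Khomenko \cite{OK} proposed that the headway
deviation, the velocity deviation and the acceleration/braking time obey the
Lorenz equations \cite{Lor}. With both ratios of relaxation times, $\epsilon$
and $\delta$, set to zero, they obtained a descent in an effective potential.
The transition is then continuous, and it can become one of first order when
the headway relaxation time has dispersion. Finite $\epsilon$ was examined
through three phase portraits, still at $\delta\ll1$. Noise was added later
\cite{KKY}. Since the Lorenz equations admit cycles and chaos, one needs to know
for which $\epsilon$ and $\delta$ the potential really determines the final
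state.

Without dispersion this is the global stability problem for the Lorenz system
with parameters $\sigma=\epsilon$, $b=\epsilon/\delta$ and Rayleigh number $r$.
The analytical criteria collected in Ref.~\cite{Kuz} give convergence of all
trajectories if $2\sigma\le b$, or if $r<(\sigma+b)(b+1)/\sigma$ (see also
\cite{LKKK}). Parker \cite{Par} reached $r\le12$ at $\sigma=10$, $b=8/3$ with a
computer-assisted proof. Leonov \cite{Leo} and Chen \cite{Chen} showed that an
orbit homoclinic to the origin exists for some $r$ if and only if
$3\sigma>2b+1$, and in that region there are cycles at large $r$ \cite{large}.
However, the absence of a homoclinic orbit does not exclude cycles or chaos. To
our knowledge, convergence at all $r$ throughout the region
$b/2<\sigma\le(2b+1)/3$ has not been proved before.

We prove it here, so that
\begin{equation}
\frac1\epsilon+\frac2\delta\ge3,\qquad\mbox{that is,}\qquad 3\sigma\le2b+1,
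\label{crit}
\end{equation}
becomes a necessary and sufficient condition. The method is to adjoin two
auxiliary relaxing variables. The enlarged system has an explicit
non-polynomial Lyapunov function whose form does not depend on the control
parameter. For the model with dispersion we use an energy with memory instead.

Section 2 derives the exact identities that we need. Section 3 deduces from
them the convergence of trajectories and the stability of the steady states,
and constructs a cycle whenever (\ref{crit}) fails. Section 4 compares the
outcome with the adiabatic theory and says what remains open.

\section{Basic equations}

In the dimensionless variables of Ref.~\cite{OK}, the headway deviation $\eta$,
the velocity deviation $v$ and the acceleration/braking time $\tau$ satisfy
\begin{equation}
\dot\eta=-f(\eta)+v,\qquad
\epsilon\dot v=-v+\eta\tau,\qquad
\delta\dot\tau=\tau_0-\tau-\eta v,
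\label{sys}
\end{equation}
\begin{equation}
f(\eta)=\eta+\frac{m\eta}{1+\eta^2/\eta_0^2}.
\label{f}
\end{equation}
Here $\epsilon,\delta>0$, the control parameter is $\tau_0>0$, and the
dispersion is fixed by $m\ge0$ and $0<\eta_0<1$. At $m=0$ the quantities
$\sqrt b\,\eta$, $\sqrt b\,v$, $\tau_0-\tau$, as functions of $t/\epsilon$, solve
the standard Lorenz system with $\sigma=\epsilon$, $b=\epsilon/\delta$,
$r=\tau_0$.

In a steady state $v=f(\eta)$, $\tau=\tau_0/(1+\eta^2)$, and $\eta$ is a critical
point of the adiabatic potential \cite{OK}
\begin{equation}
\Phi=\frac{\eta^2}{2}+\frac{m\eta_0^2}{2}\ln\Bigl(1+\frac{\eta^2}{\eta_0^2}\Bigr)
-\frac{\tau_0}{2}\ln(1+\eta^2).
\end{equation}
There are at most five such points. For $m=0$ the minimum is the free flow
$\eta=0$ if $\tau_0\le1$, and the minima are the jams $\eta^2=\tau_0-1$ if
$\tau_0>1$. For $m>\eta_0^2/(1-\eta_0^2)$ minima of both kinds coexist in the
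hysteresis interval
\begin{equation}
\Bigl(\sqrt{1-\eta_0^2}+\eta_0\sqrt m\Bigr)^2\equiv\tau_{c0}<\tau_0<\tau_c\equiv1+m.
\label{loop}
\end{equation}
We say that the adiabatic picture is \emph{exact} for given
$\epsilon,\delta,m,\eta_0$ if the following holds at every $\tau_0>0$: each
trajectory of (\ref{sys}) tends to a steady state, the nondegenerate minima of
$\Phi$ are asymptotically stable, and the nondegenerate maxima are unstable.

All trajectories are bounded for $t\ge0$. Indeed,
\[
\frac{d}{dt}(\epsilon v^2+\delta\tau^2)=-2v^2+2\tau(\tau_0-\tau)
\le\tau_0^2-2v^2-\tau^2
\]
bounds $v$ and $\tau$, and then $\eta f(\eta)\ge\eta^2$ bounds $\eta$. The set of
limit points of a trajectory as $t\to\infty$ is therefore nonempty, compact,
connected and invariant. To prove convergence it suffices to show that every
limit point is a steady state.

As is usual for Lorenz-like systems (see, e.g., \cite{LMKM}), we eliminate $v$.
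With $s=\eta^2$ and $u=\tau_0-\tau-s/(2\delta)$, Eqs.~(\ref{sys}) become
\begin{equation}
\epsilon\ddot\eta+\Gamma(\eta)\dot\eta+U'(\eta)+[u-\varphi(s)]\eta=0,\qquad
\delta\dot u=\varphi(s)-u,
\label{osc}
\end{equation}
where
\begin{gather}
U'=(1+\eta^2)f-\tau_0\eta=(1+\eta^2)\Phi',\qquad
\varphi(s)=\Bigl(1-\frac1{2\delta}\Bigr)s+\frac{m\eta_0^2s}{\eta_0^2+s},\\
\Gamma=1+\epsilon f'(\eta)\ge\Gamma_0\equiv1+\epsilon\,(1-m/8).
\end{gather}
The last bound holds because $f'$ takes its least value $1-m/8$ at
$s=3\eta_0^2$. Linearization of (\ref{osc}) at a steady state gives
\begin{equation}
\epsilon\delta\lambda^3+(\epsilon+\delta\Gamma)\lambda^2
+\bigl[\Gamma-2\delta s\varphi'(s)+\delta U''\bigr]\lambda+U''=0,
\label{char}
\end{equation}
where $U''=(1+s)\Phi''$. If $\Phi''<0$ there is a positive root, so the
nondegenerate maxima are always unstable.

Consider first the case $m=0$, $\delta>1/2$. Introduce the constants
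\begin{equation}
a=1+\frac1\epsilon,\qquad c=4-\frac2\delta>0,\qquad\rho=\frac{\tau_0-1}{\epsilon},
\label{ac}
\end{equation}
in terms of which condition (\ref{crit}) reads $c\le a$. For
$x=\eta/(2\sqrt{\epsilon\delta})$, $S=x^2$ and $W=u/(\epsilon\delta c)$,
Eqs.~(\ref{osc}) take the form
\begin{equation}
\ddot x+a\dot x+(2S+c\delta W-\rho)x=0,\qquad\delta\dot W=S-W.
\label{xW}
\end{equation}
Define
\begin{equation}
K=x\ddot x-\dot x^2+x^4=(\rho-S-c\delta W)S-\dot x^2-ax\dot x.
\label{K}
\end{equation}
Differentiation of the first equation in (\ref{xW}) gives
\[
\frac{d}{dt}(x\ddot x-\dot x^2)=-a(x\ddot x-\dot x^2)-S\,[2\dot S+c(S-W)],
\]
whence
\begin{equation}
\dot K=-aK+cSW+(a-c)S^2.
\label{Kdot}
\end{equation}
Polynomial functions of this kind are the known means of excluding homoclinic
orbits \cite{Chen}, and no novelty is claimed for (\ref{Kdot}). Where $x\ne0$,
the logarithmic rate $p=\dot x/x$ satisfies
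\begin{equation}
\dot p=K/S-S.
\label{pdot}
\end{equation}

The new step is to split $K$ according to the two sources in (\ref{Kdot}).
Assume $c\le a$, and suppose that $W>0$ and $K>0$ at some time $t_1$. By
(\ref{xW}) and (\ref{Kdot}) both remain positive afterwards. Then (\ref{K}) shows
that
\begin{equation}
x\ne0,\qquad p^2+ap<\rho\qquad(t\ge t_1),
\label{pb}
\end{equation}
so $p$ is bounded. Let $X$ and $Y$ solve
\begin{equation}
\dot X=a(SW-X),\qquad\dot Y=a(S^2-Y),\qquad X(t_1)=Y(t_1)=K(t_1).
\label{XY}
\end{equation}
They are positive and bounded. Comparison with (\ref{Kdot}) yields
\begin{equation}
K=\gamma X+(1-\gamma)Y,\qquad\gamma=c/a\in(0,1].
\label{split}
\end{equation}
Now put
\begin{equation}
n=\frac1{2+a\delta},\qquad\xi=\frac X{W^2},\qquad
R=X^nW^{1-2n}=W\xi^n,\qquad Q=\sqrt Y.
\end{equation}
The exponent $n\in(0,1/2)$ is chosen so that $(1-2n)/\delta=na$. Hence
\begin{equation}
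\frac{\dot R}{na}=R\Bigl(\frac{SW}X+\frac SW-2\Bigr)
=S\xi^{n-1}+S\xi^n-2R,\qquad
\frac{2\dot Q}a=\frac{S^2}Q-Q.
\label{RQ}
\end{equation}
By (\ref{pdot}), (\ref{split}) and (\ref{RQ}), the bounded function
\begin{equation}
L=p+\frac{\gamma}{na}\,X^nW^{1-2n}+\frac{2(1-\gamma)}a\sqrt Y
\label{L}
\end{equation}
has the derivative
\begin{equation}
\dot L=\gamma D_1+(1-\gamma)D_2,
\label{Ldot}
\end{equation}
where, on using $R^2/X=\xi^{2n-1}$,
\begin{align}
D_1&=\frac XS-S+S\xi^{n-1}+S\xi^n-2R\nonumber\\
&=\frac{(X-RS)^2}{XS}+S\,(\xi^n-1)(1-\xi^{n-1}),\label{D1}\\
D_2&=\frac{Q^2}S-S+\frac{S^2}Q-Q=\frac{(S+Q)(S-Q)^2}{SQ}.\label{D2}
\end{align}
Both factors $\xi^n-1$ and $1-\xi^{n-1}$ have the sign of $\xi-1$. Thus $D_1\ge0$
and $D_2\ge0$. Moreover, $D_1=0$ requires $\xi=1$ and $X=RS$, which together give
$S=W$.

Consider next the case $\delta\le1/2$ with arbitrary $m\ge0$. Here
\begin{equation}
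\varphi'(s)\le\frac{m_*\eta_0^4}{(\eta_0^2+s)^2},\qquad
m_*\equiv\max\Bigl\{0,\;1+m-\frac1{2\delta}\Bigr\}\le m.
\label{mstar}
\end{equation}
For $s=\eta^2$ and $s_1=\eta_1^2$ define
\[
B(s,s_1)=\int_{s_1}^s[\varphi(z)-\varphi(s_1)]\,dz
=\int_{s_1}^s(s-z)\varphi'(z)\,dz,
\]
and let $Z=(\eta_0^2+s)/(\eta_0^2+s_1)$. For either order of $s$ and $s_1$,
inequality (\ref{mstar}) gives
\begin{equation}
B\le m_*\eta_0^4(Z-1-\ln Z)
\le\frac{m_*\eta_0^4(s-s_1)^2}{(\eta_0^2+s)(\eta_0^2+s_1)}
\le m_*\eta_0^2(\eta-\eta_1)^2.
\label{B}
\end{equation}
The second step uses $\ln Z\ge1-1/Z$. The third uses
\[
(\eta_0^2+s)(\eta_0^2+s_1)-\eta_0^2(\eta+\eta_1)^2=(\eta_0^2-\eta\eta_1)^2\ge0.
\]
Set $\eta(t)=\eta(0)$ for $t<0$. In the manner of the Lyapunov functionals for
Volterra equations \cite{Lev}, introduce
\begin{align*}
\bar u(t)&=\frac1\delta\int_{-\infty}^te^{-(t-t')/\delta}\varphi(s(t'))\,dt',\\
G(t)&=\frac1\delta\int_{-\infty}^te^{-(t-t')/\delta}B(s(t),s(t'))\,dt'.
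\end{align*}
For $t\ge0$ we have $u-\bar u=Ce^{-t/\delta}$ with a constant $C$, and
$\dot G=-G/\delta+2[\varphi(s)-\bar u]\eta\dot\eta$. Together with (\ref{osc}) this
gives the balance
\begin{equation}
\frac d{dt}\Bigl[\frac\epsilon2\dot\eta^2+U-\frac G2\Bigr]
=-\Gamma\dot\eta^2+\frac G{2\delta}-Ce^{-t/\delta}\eta\dot\eta.
\label{E}
\end{equation}

\section{Results}

We begin with the consequences of (\ref{E}). The Cauchy--Schwarz inequality
gives, for $\theta\ge0$,
\[
\int_0^T[\eta(t)-\eta(t-\theta)]^2dt\le\theta^2\int_0^T\dot\eta^2dt.
\]
Since $\delta^{-1}\int_0^\infty\theta^2e^{-\theta/\delta}d\theta=2\delta^2$, it
follows from (\ref{B}) that
$\int_0^TG\,dt\le2m_*\eta_0^2\delta^2\int_0^T\dot\eta^2dt$. The bracket in
(\ref{E}) is bounded and the last term is integrable. Therefore
$(\Gamma_0-m_*\eta_0^2\delta)\int_0^T\dot\eta^2dt$ is bounded above uniformly in
$T$. Suppose that
\begin{equation}
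\delta\le\frac12,\qquad1+\epsilon\Bigl(1-\frac m8\Bigr)>m_*\eta_0^2\delta.
\label{disp}
\end{equation}
Then $\int_0^\infty\dot\eta^2dt<\infty$, so $\eta$ is constant along any solution
in the limit set. On such a solution $u-\varphi(s)$ is proportional to
$e^{-t/\delta}$ and bounded on the whole time axis. It thus vanishes, and the
solution is steady.

Further, (\ref{mstar}) and (\ref{disp}) give $\Gamma>0$ and
$2\delta s\varphi'\le m_*\eta_0^2\delta/2<\Gamma$. When $U''>0$, all coefficients
of (\ref{char}) are then positive, and the product of the two middle ones
exceeds $\epsilon\delta U''$. This is the Hurwitz condition for stability. We
have shown:

\medskip\noindent
(A) \emph{For any $m\ge0$, the adiabatic picture is exact under conditions
(\ref{disp}).}
\medskip

At $m=0$ conditions (\ref{disp}) reduce to the known criterion $2\sigma\le b$.
To go beyond it, let $m=0$ and $0<c\le a$. By (\ref{xW}), once $W$ is positive it
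stays positive. Every trajectory therefore belongs to one of three classes.

\begin{enumerate}
\item[(i)] $W\le0$ for all $t\ge0$. Integration of
$\delta\,d(e^{t/\delta}W)/dt=e^{t/\delta}S$ gives $\int^\infty S\,dt<\infty$.
\item[(ii)] $W>0$ and $K\le0$ for all large $t$. By (\ref{Kdot}),
$d(e^{at}K)/dt\ge ce^{at}SW$, so $\int^\infty SW\,dt<\infty$.
\item[(iii)] $W>0$ and $K>0$ at some time $t_1$. Since $L$ is bounded and
$\gamma>0$, Eq.~(\ref{Ldot}) gives $\int^\infty D_1\,dt<\infty$.
\end{enumerate}

Take a limit point with $x\ne0$, approached at times $t_j\to\infty$. In class
(iii), pass to a subsequence along which $X(t_j)$ converges too. The solutions
shifted by $t_j$ converge uniformly, on an interval $[0,h]$, to the solution
starting at the limit point. Choose $h>0$ so small that $S>0$ on this solution.
This already contradicts the convergence of the integral in class (i). In the
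other two classes the limiting solution has $W(0)\ge0$, hence $W>0$ on $(0,h]$.
This contradicts the convergence of the integral in class (ii).

In class (iii) the limiting solution also has $X(0)\ge0$, hence $X>0$ on $(0,h]$
by (\ref{XY}). So $D_1$ converges uniformly on $[h/2,h]$, and its limit is zero
because $\int^\infty D_1dt<\infty$. Consequently $S=W$ on $[h/2,h]$. By
(\ref{xW}), $W$ is constant there, and so are $S$ and $x$. Thus every limit point
with $x\ne0$ is a steady state.

A limit point with $x=0$ and $\dot x\ne0$ cannot occur, since its orbit would
contain non-steady limit points with $x\ne0$. If $x=\dot x=0$, then $x$ vanishes
identically and $W$ is proportional to $e^{-t/\delta}$. Boundedness of the limit
set forces $W=0$, which is the free flow. Hence every trajectory converges.

It remains to check the stability of the minima. For the free flow at
$\tau_0<1$, Eq.~(\ref{char}) factors as
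$(\delta\lambda+1)[\epsilon\lambda^2+(1+\epsilon)\lambda+1-\tau_0]=0$, and all
roots have negative real parts. For the jam $s=\tau_0-1>0$ it reads
\[
\epsilon\delta\lambda^3+(\epsilon+\delta+\epsilon\delta)\lambda^2
+(1+\epsilon+s)\lambda+2s=0.
\]
Condition (\ref{crit}) implies $1/\epsilon+1/\delta>1$, that is,
$\epsilon+\delta+\epsilon\delta>2\epsilon\delta$, so the Hurwitz condition holds.
Together with (A) for $\delta\le1/2$, this proves:

\medskip\noindent
(B) \emph{For $m=0$, the adiabatic picture is exact whenever
$1/\epsilon+2/\delta\ge3$.}
\medskip

Now let (\ref{crit}) fail, so that $c>a$ in the notation (\ref{ac}). For $m=0$,
cycles at large $\tau_0$ are known from the averaging method \cite{large}. We give
a version of that argument which covers every $m\ge0$. Put $\nu=\rho^{-1/2}$ and
\[
T=\frac t\nu,\qquad y=\frac{\nu\eta}{2\sqrt{\epsilon\delta}},\qquad
w=\frac{\nu^2(v-\eta)}{2\sqrt{\epsilon\delta}},\qquad
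q=\frac{\nu^2u}\epsilon-1.
\]
Both $f(\eta)-\eta$ and $\eta[f(\eta)-\eta]$ are bounded functions. Hence
Eqs.~(\ref{sys}) become, with uniform remainders,
\begin{equation}
\begin{gathered}
\frac{dy}{dT}=w+O(\nu^2),\qquad
\frac{dw}{dT}=-(q+2y^2)y-\nu aw+O(\nu^3),\\
\frac{dq}{dT}=\nu\Bigl[cy^2-\frac{q+1}\delta\Bigr]+O(\nu^3).
\end{gathered}
\label{fast}
\end{equation}
On bounded sets, the energy $H=w^2+qy^2+y^4$ obeys
\[
\frac{dH}{dT}=-2\nu aw^2+y^2\frac{dq}{dT}+O(\nu^2).
\]
At $\nu=0$ both $q$ and $H$ are conserved. The orbits with $H>0$ are
\[
y=Ak\,{\rm cn}(AT,k),\qquad q=A^2(1-2k^2),\qquad H=A^4k^2(1-k^2),
\]
with $A>0$ and $0<k<1$. Denote their period by $P$ and the average over it by
$\langle\cdot\rangle$. The pair $(A,k)$ serves as coordinates on the section
$y=0$, $w>0$, which these orbits cross transversally.

On a compact set of $(A,k)$, Gronwall's inequality keeps the solutions of
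(\ref{fast}) within $O(\nu)$ of these orbits for one revolution. For small $\nu$
the return map is therefore defined and continuous. Its increments satisfy
\begin{equation}
\Delta H-\langle y^2\rangle\Delta q=\nu PM_1+O(\nu^2),\qquad
\Delta q=\nu PM_2+O(\nu^2),
\label{ret}
\end{equation}
where
\begin{align*}
M_1&=c\bigl(\langle y^4\rangle-\langle y^2\rangle^2\bigr)-2a\langle w^2\rangle,\\
M_2&=A^2\Bigl[ck^2\langle{\rm cn}^2\rangle+\frac{2k^2-1}\delta\Bigr]-\frac1\delta.
\end{align*}

The quantity $M_1$ equals $A^4$ times a function of $k$. At $k_1=1/\sqrt2$ we have
$q=0$ and, on integrating by parts, $\langle w^2\rangle=2\langle y^4\rangle$. So
$M_1<0$ there, because $c<4<4a$. As $k\to1$ with $A=1$, the period diverges and
each half of the orbit tends to $\pm{\rm sech}\,T$. The integrals of $y^2$, $y^4$,
$w^2$ over half a period tend to $2$, $4/3$, $2/3$. Hence
$PM_1\to8(c-a)/3>0$, and we can fix $k_2\in(k_1,1)$ with $M_1>0$. The bracket in
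$M_2$ is positive on $[k_1,k_2]$. Thus, on this whole interval, $M_2<0$ at some
small $A_1$ and $M_2>0$ at some large $A_2$.

For small $\nu$, the first left-hand side in (\ref{ret}) has opposite signs on
the sides $k=k_1,k_2$ of the rectangle $[A_1,A_2]\times[k_1,k_2]$. The second has
opposite signs on the sides $A=A_1,A_2$. By the Poincar\'e--Miranda theorem
\cite{Kul}, two continuous functions with these properties have a common zero.
It is a fixed point of the return map, and we obtain:

\medskip\noindent
(C) \emph{If $1/\epsilon+2/\delta<3$, then for any $m\ge0$ the system (\ref{sys})
has a nonconstant periodic solution at all sufficiently large $\tau_0$.}
\medskip

Statements (B) and (C) combine into the main result.

\medskip\noindent
(D) \emph{Without dispersion, the adiabatic picture is exact if and only if
$1/\epsilon+2/\delta\ge3$. Every solution of the Lorenz system with
$\sigma,b>0$ tends to an equilibrium at every $r>0$ if and only if
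$3\sigma\le2b+1$.}
\medskip

With dispersion, suppose that $m\le8$ and $m\eta_0^2<2$; this includes all
$m\le2$. For $\delta\le1/2$ the left-hand side of the second inequality in
(\ref{disp}) is at least $1$, and the right-hand side is less than $1$. For
$\delta>2/3$, condition (\ref{crit}) fails at large $\epsilon$. So (A) and (C) give:

\medskip\noindent
(E) \emph{If $m\le8$, $m\eta_0^2<2$ and $\delta\le1/2$, the adiabatic picture,
including the hysteresis interval (\ref{loop}), is exact for every $\epsilon>0$.
The bound $1/2$ cannot be replaced by any number greater than $2/3$.}
\medskip

The words ``best possible'' in the abstract are to be read in this limited
sense only: the bound on $\delta$ is optimal up to a factor of at most $4/3$. Its
exact optimality is not proved, and at $m=0$ the true bound is $2/3$ by (D).

Some restriction on $m$ is unavoidable. Let $m>8$ and $\eta_0^2\ge1/3$. Then
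$f'<0$ on an interval of $s$ whose upper end $s_+$ exceeds $3\eta_0^2\ge1$. Any
$s>0$ is a steady value for $\tau_0=(1+s)f/\eta$, and at this state
\[
U''=(1+s)f'+(s-1)f/\eta.
\]
Just below $s_+$ we thus have both $U''>0$ and $f'<0$. For any fixed $\delta$ and
large $\epsilon$, the coefficient of $\lambda$ in (\ref{char}) is negative, so some
root has a positive real part. Hence a minimum of $\Phi$ can be unstable however
small $\delta$ is. This example has $|\eta|>1$, outside the range regarded as
physical in Ref.~\cite{OK}.

\section{Discussion}

In terms of the relaxation times $t_\eta$, $t_v=\epsilon t_\eta$ and
$t_\tau=\delta t_\eta$, criterion (\ref{crit}) is
\[
\frac1{t_v}+\frac2{t_\tau}\ge\frac3{t_\eta}.
\]
No separation of time scales is needed for the continuous transition. The
criterion holds for any $t_v$ if $t_\tau\le2t_\eta/3$, and for any $t_\tau$ if
$t_v\le t_\eta/3$. In the case $t_v=t_\eta$, which Olemskoi and Khomenko consider
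realistic, it holds up to $t_\tau=t_\eta$. They associate the ordering
$t_\tau\ge t_\eta,t_v$ with self-oscillations or stochastic motion. By (D), this
ordering alone is not sufficient for either. What is exact here is the set of
final states and their stability. The approach to a jam may be a damped
oscillation, which the adiabatic equation does not describe.

For the first-order transition, statement (E) covers the values $m=1$,
$\eta_0=0.1$ of the phase portraits in Ref.~\cite{OK}, for all $\epsilon$, all
$\tau_0$ and all initial states. That paper also states that the hysteresis loop
narrows as $\delta$ grows. In the range (\ref{disp}), the interval in which both
the free flow and the jam are stable does not narrow: its ends remain
$\tau_{c0}$ and $\tau_c$.

For the Lorenz system itself, (D) and the theorem of Leonov and Chen
\cite{Leo,Chen} give a dichotomy. At fixed $\sigma$ and $b$, either the origin
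has a homoclinic orbit at some $r$, or all solutions converge at all $r$. In the
second case there are no cycles, stable or unstable, and no hidden attractors
of the kind sought in Ref.~\cite{Kuz}. The two sides meet because the weight
$1-\gamma$ in (\ref{Ldot}) and the limit of $PM_1$ change sign on the same line
$c=a$.

Two questions are left open. For $m>0$ we have the sufficient conditions
(\ref{disp}) and the necessary condition (\ref{crit}), but not the exact boundary
between them. Also, when (\ref{crit}) fails, we have not determined the least
$\tau_0$ at which a cycle appears.

\end{document}
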